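# Hedge or Cut: The Minimax Price of Episode-Wise Safety in Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reinforcement learning under expected-value constraints that must hold in every one of $K$ episodes. The learner starts with a baseline policy that meets them with margin $\xi_0$, and the best margin of any policy is $\xi$. We give a reduction that turns any unconstrained learner with few policy switches into a safe one. In each episode it deploys a lottery over a few policies that is feasible for every model consistent with the data. For a fixed number of constraints, the reduction and a new lower bound show that the minimax regret in tabular MDPs with $S$ states, $A$ actions and horizon $H$ is

$$\tilde\Theta\Big(\min\Big\{KH,\ \frac{H^{5/2}\sqrt{SAK}}{\xi}+\frac{H^4SA}{\xi\xi_0}\Big\}\Big).$$

In $d$-dimensional linear MDPs the same formula holds with $SA$ replaced by $d^2$, up to an additive term that is polylogarithmic in $K$. Regret and running time are polynomial in the number of constraints. We also show that the restriction on switching cannot be dropped.

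**Keywords:** safe exploration, constrained MDPs, robustness, minimax regret

## 1. Introduction

A system that learns from its users is often bound by guarantees from its first day of operation. A guarantee that holds only on average over time allows it to harm early users and compensate later ones. *Episode-wise safety* rules this out: with high probability, the policy of every episode must satisfy the constraints.

Liu et al. (2021) showed that this requirement is compatible with $\sqrt K$ regret, but the minimax rate has remained open. In tabular MDPs, Yu et al. (2024) leave a gap of $H\sqrt S/\xi_0$ between the upper and lower bounds. In linear MDPs the gap is larger, and the algorithm of Kitamura et al. (2025) handles only one constraint. We close both gaps for any fixed number of constraints.

### 1.1 Motivating Applications

**Example 1 (Treatment protocols).** A clinic refines a multi-stage treatment across successive patients. Each patient's expected toxicity must stay below a limit. The standard protocol is known to respect that limit, perhaps narrowly.

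**Example 2 (Session-level recommendation).** A platform maximizes revenue per session, subject to floors on user satisfaction and on exposure for new creators. There are several constraints, and the state space is large enough to require features.

### 1.2 Modeling Contributions

Our starting point is the approach of Zu, Iyer and Xu (2021) to persuasion under an unknown prior. They choose in each round a decision that is feasible throughout a confidence set. They then bound regret from above and below through the *cost of robustness*, the utility that this caution gives up.

In their problem, data arrive whatever the sender does. In reinforcement learning, a policy must be played to be learned about, and it may be unsafe. We therefore measure the cost of robustness *per observation*. It is the least regret at which one play of an uncertain policy can be hedged by plays of policies already certified.

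Hedging is done by a lottery drawn at the start of the episode, as in Pacchiano et al. (2021) and Stradi et al. (2025). Such a lottery is a history-dependent policy, and we impose the usual expected-value constraint on it. The earlier algorithms in the table below deploy a single Markov policy per episode, so our upper bounds use a wider policy class than theirs. Our lower bounds hold for both classes.

### 1.3 Algorithmic Contribution and Regret Characterization

The *Hedge-or-Cut* algorithm runs an unconstrained learner on a Lagrangian reward and prices each policy it proposes. With $m$ constraints, either the price is at most $4m$ times the proposal's Lagrangian shortfall, or the proposal eliminates a constant fraction of the remaining multipliers (Proposition 3). In the first case we pay the price and charge it to the learner's regret. The second case occurs $\tilde O(m)$ times.

This gives a general regret bound (Theorem 2) and the following leading terms, with logarithms omitted.

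| Setting | Source | Constraints | Regret |
|---|---|---|---|
| Tabular | Liu et al. (2021) | 1 | $H^3S^{3/2}\sqrt{AK}/\xi_0$ |
| Tabular | Bura et al. (2022) | 1 | $H^3S\sqrt{AK}/\xi_0$ |
| Tabular | Yu et al. (2024) | 1 | $H^{5/2}S\sqrt{AK}/\xi_0$ |
| Tabular | Corollary 1 | $m$ | $m^{3/2}H^{5/2}\sqrt{SAK}/\xi$ |
| Linear | Kitamura et al. (2025) | 1 | $d^{5/2}H^4\sqrt K/\xi_0$ |
| Linear | Corollary 1 | $m$ | $m^{3/2}dH^{5/2}\sqrt K/\xi$ |

Theorem 3 matches our bounds for fixed $m$. For large $K$, safety thus multiplies the unconstrained minimax regret by $H/\xi$. The baseline's margin $\xi_0\le\xi$ affects only lower-order terms, and the algorithm does not need to know $\xi$.

### 1.4 Literature Survey

**Safe exploration.** The earlier algorithms in the table combine optimism about rewards with pessimism about constraints. They certify safety through a confidence bound on the model, whereas we certify each policy from its own plays. For adversarial losses, Stradi et al. (2025) randomize between a learner and a baseline. Zuo and Stradi (2026) distinguish the baseline's margin from the best margin, and give lower bounds involving both on one-step instances with three actions. Theorem 3 determines how these margins combine with the size and horizon of the MDP.

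**Weaker safety criteria.** Efroni et al. (2020) bound cumulative violation, as do Zhou et al. (2026) for low-rank MDPs. Vaswani et al. (2022) and Liu et al. (2026) require only the final policy to be feasible. The former already show that a small margin amplifies statistical error.

**Decomposition and cutting planes.** Our pool of policies is a form of column generation (Dantzig and Wolfe 1960). Miryoosefi et al. (2019) mix the outputs of an unconstrained solver, and Gladin et al. (2023) apply cutting planes to the dual of a constrained MDP. Ending a stage once noisy data certify a cut follows Agarwal et al. (2011). To our knowledge, the link between the price of hedging and the depth of a cut is new.

**Unconstrained learning.** We use the learners of Zhang et al. (2024) and He et al. (2023) as black boxes. Our hard instances adapt those of Domingues et al. (2021) and Zhou et al. (2021).

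## 2. Model

There is a set $\Pi$ of policies. Playing $\pi$ for one episode yields an observation, such as a trajectory, whose unknown law depends only on $\pi$. The observation includes a vector $Y=(Y_0,\dots,Y_m)\in[0,1]^{m+1}$. Given known thresholds $b\in[0,1]^m$, the *reward* and *slack* of $\pi$ are

$$r(\pi)=\mathbf E_\pi Y_0,\qquad c(\pi)=(\mathbf E_\pi Y_i-b_i)_{i=1}^m .$$

A *lottery* $p$ is a finitely supported distribution on $\Pi$, and $r$ and $c$ extend to lotteries linearly. Vector inequalities are coordinatewise, and $|\lambda|$ denotes the $\ell_1$-norm.

In an episodic MDP, transitions may depend on the step. Each step produces a reward and $m$ utilities in $[0,1]$, and $Y$ is their episode total divided by $H$. We consider two classes.

- **Tabular.** There are $S$ states and $A$ actions. Transitions and signal distributions are unknown.
- **Linear.** There are known features $\phi(s,a)\in\mathbb R^d$ with $\|\phi\|_2\le1$. Transitions are $\langle\phi(s,a),\mu_h(\cdot)\rangle$ for unknown $\mu_h$ satisfying $\|\int V\,d\mu_h\|_2\le\sqrt d$ whenever $|V|\le 1$. As in Kitamura et al. (2025), the signals are known linear functions of $\phi$, with coefficient norm at most $\sqrt d$.

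### 2.1 Benchmark: Known Model

Define the optimal reward and the *Slater margin* by

$$\mathsf{OPT}=\sup\{r(p):c(p)\ge0\},\qquad \zeta=\sup_p\min_i c_i(p).$$

For $\lambda\in\mathbb R^m_+$, let $L(\pi,\lambda)=r(\pi)+\lambda\cdot c(\pi)$ and $g(\lambda)=\sup_\pi L(\pi,\lambda)$. Evaluating $L$ at nearly optimal lotteries for the two suprema gives

$$g(\lambda)\ge\max\{\mathsf{OPT},\ \zeta|\lambda|\}.\tag{1}$$

### 2.2 Safety Criterion: Unknown Model

The learner knows a baseline $\pi_0$ and a number $\zeta_0>0$ with $c(\pi_0)\ge\zeta_0\mathbf 1$. Hence $\zeta_0\le\zeta\le1$. In episode $k$ it chooses a lottery $p_k$ based on the past.

**Definition 1.** Episode $k$ is *safe* if $c(p_k)\ge0$. An algorithm is *$\delta$-safe* if all $K$ episodes are safe with probability at least $1-\delta$.

### 2.3 The Learning Problem

The goal is a $\delta$-safe algorithm with small regret

$$\mathsf{Reg}=\sum_{k=1}^K\big(\mathsf{OPT}-r(p_k)\big).$$

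Statements about MDPs use unnormalized units: regret is multiplied by $H$, and $\xi=H\zeta$, $\xi_0=H\zeta_0$. Throughout, let

$$M=\lceil1+9m\log(K/\zeta_0)\rceil,\qquad \Lambda=\log\big(8(m+1)K^2M/\delta\big).$$

For $\lambda\in\mathbb R_+^m$, let $\sigma=1+|\lambda|$ and $Z=(Y_0+\sum_i\lambda_iY_i)/\sigma$. This scalar reward is a convex combination of the signals, so a tabular or linear MDP stays in its class when $Z$ is its reward.

**Assumption 1 (Base learners).** For every $\lambda$ there is an unconstrained learner $\mathfrak B_\lambda$ whose policies $\pi_1,\dots,\pi_K$ satisfy the following with probability at least $1-\delta/(4M)$.

1. For all $n\le K$, $\ \sum_{t\le n}(\sup_\pi\mathbf E_\pi Z-\mathbf E_{\pi_t}Z)\le R(n):=\sqrt{Cn}+C_0$, where $C$ and $C_0$ are known.
2. The sequence consists of at most $N$ runs of identical policies.

## 3. The Hedge-or-Cut Algorithm

A *certificate* is a triple $(\pi,\underline r,\underline c)$. It is *valid* if $\underline r\le r(\pi)$ and $\underline c\le c(\pi)$. The algorithm keeps a pool $\mathcal P$ of certificates, indexed by $j$, and an upper estimate $v$ of $\mathsf{OPT}$. These define the polytope of surviving multipliers

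$$W(\mathcal P,v)=\{\lambda\ge0:\ \underline r_j+\lambda\cdot\underline c_j\le v\text{ for all }j\in\mathcal P\}.$$

A *center* of a convex body is a point such that every halfspace bounded by a hyperplane through it contains at most $2/3$ of the volume. The centroid is a center, since Grünbaum (1960) bounds this fraction by $1-1/e$.

The algorithm works in stages. Let $v_s$ be the value of $v$ at the start of stage $s$. To hedge a candidate $(\pi,\underline r,\underline c)$, it solves

$$\kappa=(v-\underline r)+\min\Big\{\sum_j\theta_j(v_s-\underline r_j):\ \theta\ge0,\ \ \underline c+\sum_j\theta_j\underline c_j\ge0\Big\}.\tag{2}$$

Given a basic optimal solution $\theta$, the *hedge* is the lottery that draws the candidate with probability $q=1/(1+|\theta|)$ and pool entry $j$ with probability $q\theta_j$.

**Algorithm 1 (Hedge-or-Cut).** Start with $\mathcal P=\{(\pi_0,0,\zeta_0\mathbf 1)\}$ and $v=1$. For $s=1,2,\dots$, until $K$ episodes have been played:

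1. Maximize $\sum_jp_j\underline r_j$ over lotteries on $\mathcal P$ with $\sum_jp_j\underline c_j\ge0$. If the value is at least $v-1/K$, deploy a basic optimal solution in all remaining episodes.
2. Otherwise set $v_s=v$ and $W_s=W(\mathcal P,v_s)$. Choose a center $\lambda_s$ of $W_s$, and start a fresh copy of $\mathfrak B_{\lambda_s}$.
3. Repeat the following steps.
   - **Certify.** Let $\pi$ be the copy's next policy, and let $\bar Y$ be the average of the $\ell$ plays made so far in its current run. Set $\underline y_i=(\bar Y_i-\sqrt{\Lambda/(2\ell)})_+$, or $\underline y=0$ if $\ell=0$. Let $\underline r=\underline y_0$ and $\underline c=(\underline y_i-b_i)_{i\ge1}$.
   - **Price.** Compute $\kappa$ from (2), and the shortfall $\alpha=v-\underline r-\lambda_s\cdot\underline c$.
   - **Cut.** If $\kappa>4m\alpha$, add $(\pi,\underline r,\underline c)$ to $\mathcal P$ and begin the next stage.
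   - **Hedge.** Otherwise deploy the hedge in successive episodes until it draws the candidate. Give that episode to the copy and discard the others.
   - **Update.** After the copy's $n$th play, set $v\leftarrow\min\{v,U_n\}$, where
   $$U_n=\frac{1+|\lambda_s|}{n}\Big(\sum_{t\le n}Z_t+R(n)+\sqrt{\Lambda n/2}\Big)-\lambda_s\cdot b.$$

Every deployed lottery is feasible for all models that agree with the certificates. This yields the first guarantee, proved in Appendix B.

**Theorem 1.** *Under Assumption 1, Hedge-or-Cut is $\delta$-safe.*

**Proposition 1.** *Apart from running the base learners, the algorithm solves $O(K+M)$ linear programs of size $O(mM)$ and computes at most $M$ centers. Every deployed lottery has at most $m+1$ policies in its support.*

*Proof.* Proposition 3 below bounds the number of stages by $M$. Each pass through step 3 either ends a stage or uses an episode. A basic solution has at most $m$ positive variables in (2), and at most $m+1$ in step 1. ∎

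For $m=1$, the midpoint of the interval $W_s$ is a center. For general $m$, the average of polynomially many nearly uniform samples is a center with high probability, and such samples can be drawn in polynomial time (Bertsimas and Vempala 2004).

## 4. Digression: Cost of Robust Exploration

We now study the static problem (2). Fix a stage and a candidate, and write

$$F(\lambda)=v-\underline r-\lambda\cdot\underline c .$$

Our first result identifies $\kappa$ as the regret paid per observation of the candidate. It equals the candidate's worst shortfall over the surviving multipliers.

**Proposition 2.** *If $W_s$ is nonempty, then $\kappa=\max_{\lambda\in W_s}F(\lambda)\le2/\zeta_0$. If all certificates are valid and $v\ge\mathsf{OPT}$, then the hedge $p$ satisfies $c(p)\ge0$ and $\mathsf{OPT}-r(p)\le q\kappa$.*

The base learner controls only $\alpha=F(\lambda_s)$, which may be far smaller than $\kappa$. When it is, $F$ varies steeply across $W_s$, so its zero set passes near the center.

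**Proposition 3.** *If $\kappa>4m\alpha$, then $\operatorname{vol}(W_s\cap\{F\ge0\})\le\frac89\operatorname{vol}(W_s)$. On every sample path, step 2 is reached at most $M$ times, each time with $\operatorname{vol}(W_s)>0$.*

Both proofs are in Appendix C.

## 5. Regret Analysis

Let $\Gamma=(3\sqrt C+8\sqrt{\Lambda N})^2$ and $\Gamma_0=C_0(2+\log K)$.

**Theorem 2.** *Under Assumption 1, with probability at least $1-\delta$, all episodes are safe and*

$$\mathsf{Reg}\le\frac{32m\sqrt{M\Gamma K}}{\zeta}+\frac{33mM}{\zeta_0}\Big(\frac\Gamma\zeta+\Gamma_0\Big).$$

Each play of the base learner costs at most $4m\alpha$. The shortfall $\alpha$ splits into the error in $v$, the learner's regret and the width of the certificate. The last of these is small in total because there are few runs. A stage whose multiplier is much larger than $1/\zeta$ ends quickly, which keeps $\zeta_0$ out of the leading term. Appendix D.1 gives the details.

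We apply the theorem to two published guarantees, each of which holds with high probability over $K$ episodes.

- In tabular MDPs, the MVP algorithm has regret $\tilde O(\sqrt{SAH^3K})$ for every $K$. It changes policy only when a visit count doubles, hence $\tilde O(SAH)$ times (Zhang et al. 2024).
- In linear MDPs, LSVI-UCB++ has regret $\tilde O(d\sqrt{H^3K}+d^7H^8)$ and changes policy $\tilde O(dH)$ times (He et al. 2023).

Both run in polynomial time, where for linear MDPs this includes the number of actions but not the number of states.

**Corollary 1.** *With probability at least $1-\delta$, Hedge-or-Cut is safe in every episode and has regret*

$$\tilde O\Big(\frac{m^{3/2}H^{5/2}\sqrt{SAK}}{\xi}+\frac{m^2H^4SA}{\xi\xi_0}\Big)$$

*in tabular MDPs, and*

$$\tilde O\Big(\frac{m^{3/2}dH^{5/2}\sqrt K}{\xi}+\frac{m^2d^2H^4}{\xi\xi_0}+\frac{m^2d^7H^9}{\xi_0}\Big)$$

*in linear MDPs. The notation hides polylogarithmic factors in all parameters.*

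*Proof.* Restart the cited learner after $1,2,4,\dots$ plays, and take a union bound over the restarts. Instantaneous regret is nonnegative, so the fixed-horizon bounds give Assumption 1 at a logarithmic cost. After normalizing by $H$, the tabular case has $C,N=\tilde O(SAH)$ and $C_0=0$. The linear case has $C=\tilde O(d^2H)$, $N=\tilde O(dH)$ and $C_0=\tilde O(d^7H^7)$. Substitute these into Theorem 2 and multiply by $H$. ∎

Suppose $m$ is fixed and $\xi=\xi_0$. Then the second tabular term is dominated by the first whenever the first is below the trivial bound $KH$. So the improvement by $\sqrt S$ over Yu et al. (2024) needs no burn-in period.

Theorem 2 also applies to low-switching learners for general function classes, such as those of Xiong et al. (2024), provided each scalarized problem meets their assumptions.

### 5.1 Lower Bound

**Theorem 3.** *There is a universal constant $c_1>0$ with the following property. Let $m=1$, $H\ge3$, $K\ge2$ and $0<\xi_0\le\xi\le H/512$. In the tabular case let $S\ge5$, $A\ge2$ and $\mathsf D=SA$. In the linear case let $d\ge8$ and $\mathsf D=d^2$.*

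*For every algorithm there is an instance with baseline margin at least $\xi_0$ and Slater margin at least $\xi$ on which, with probability more than $1/32$, either some episode is unsafe or the regret exceeds*

$$c_1\min\Big\{KH,\ \frac{H^{5/2}\sqrt{\mathsf DK}}{\xi}+\frac{H^4\mathsf D}{\xi\xi_0}\Big\}.$$

In the construction, the learner either stays out, which is safe and earns nothing, or enters a hard MDP, which earns full reward. The return of the hard MDP serves as the constrained utility. Every mistake made inside must be hedged by staying out, and this converts statistical error into regret at a rate inversely proportional to the margin. The proof is in Appendix D.2.

Finally, small unconstrained regret alone does not suffice for safe learning.

**Proposition 4.** *Let $K=k^3$ for an integer $k\ge4$. There is a family of instances with $m=1$ and $\zeta_0=1/4$ that satisfies part 1 of Assumption 1 with $R(n)=2\sqrt n$, and has the following property. For every algorithm there is an instance on which, with probability more than $1/32$, either some episode is unsafe or $\mathsf{Reg}>K^{2/3}/10-1$.*

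## 6. Conclusion

Pricing robustness per observation reduces episode-wise safe learning to unconstrained learning with few switches. For a fixed number of constraints, this determines the tabular minimax regret up to logarithms for every $K$, and the linear minimax regret for large $K$.

Three questions remain. We do not know whether one Markov policy per episode can attain the same rates. We have no lower bound that grows with $m$. The additive term $d^7H^9/\xi_0$ is inherited from the base learner and is unlikely to be necessary.

## Appendix A. An Example with Frequent Switching

*Proof of Proposition 4.* Let $\epsilon=1/k$, $n=k^2$ and $b=1/2$. All signals are deterministic. The baseline $\pi_0$ has $Y=(1/4,3/4)$, and a second known policy $\pi'$ has $Y=(3/4,1/4)$.

The other policies are labels in $[0,1]$. Draw labels $w_1,\dots,w_{n+1}$ independently and uniformly, and announce $w_1$. For $j\le n$, playing $w_j$ reveals $w_{j+1}$. It returns the signals of $\pi_0$ ("heads") or of $\pi'$ ("tails"), according to a fair coin tossed in advance. The label $w_{n+1}$ returns $(1/2+\epsilon,1/2)$, and all other labels return $(0,0)$. Thus $\mathsf{OPT}=1/2+\epsilon$.

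*Unconstrained learning.* Let $w$ be the weight on $Y_0$. If $|2w-1|\ge4\epsilon$, one of $\pi_0,\pi'$ is optimal. Otherwise each of $w_1,\dots,w_n$ has regret at most $2\epsilon$. Playing them in order, and then the best known policy, gives regret at most $2\epsilon\min\{t,n\}\le2\sqrt t$ after $t$ episodes.

*Safe learning.* Let $x=k^2/10-1$. Suppose that on every instance, with probability at least $31/32$, an algorithm is safe throughout and has regret at most $x$. All probabilities below average over the instance. Almost surely, no lottery puts weight on an unrevealed chain label.

While $w_{n+1}$ is unrevealed, call the revealed but unplayed label the *frontier*. Call such an episode *hedged* if it would be safe were the frontier tails. The first unhedged episode is unsafe with conditional probability $1/2$, so one occurs with probability at most $2/32$.

Consider a hedged episode with frontier weight $q$. Under tails its utility is at least $1/2$, so its reward is at most $1/2$. Under heads its reward is lower by $q/2$. Its regret is therefore at least $\epsilon+(q/2)\mathbf 1\{\text{heads}\}$.

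Count episodes as long as $w_{n+1}$ is unrevealed, the episode is hedged, and the previous regret is at most $x$. The counted regret is at most $x+1$. Conditioning on the instance and the past gives

$$\mathbf E\big[\epsilon\cdot\#\{\text{counted episodes}\}+\tfrac12\#\{\text{counted draws of a heads frontier}\}\big]\le x+1.$$

Safe episodes have nonnegative regret. So with probability at least $29/32$, counting stops only at episode $K$ or at the end of the chain. With probability at least $1/2$, at least $n/2$ coins are heads. The left side is thus at least $\frac{13}{32}\min\{\epsilon K,n/4\}>k^2/10$, a contradiction. ∎

## Appendix B. Proofs from Section 3

At the start of each stage, generate an independent stand-alone run of $\mathfrak B_{\lambda_s}$ for $K$ episodes. Reveal its next episode whenever the hedge draws the candidate. This does not change the law of the algorithm.

**Lemma 1.** *There is an event $\mathcal E$ of probability at least $1-\delta/2$ on which the following hold.*

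1. *Every copy satisfies both parts of Assumption 1.*
2. *Every certificate is valid. One built from $\ell\ge1$ plays has error at most $\sqrt{2\Lambda/\ell}$ in each coordinate.*
3. *With $\sigma=1+|\lambda_s|$,*
$$g(\lambda_s)\le U_n\le g(\lambda_s)+\frac\sigma n\big(R(n)+\sqrt{2\Lambda n}\big).\tag{3}$$

*In particular, $v\ge\mathsf{OPT}$ at all times on $\mathcal E$.*

*Proof.* Fix a stage, a coordinate $i$ and an interval $I\subseteq\{1,\dots,K\}$. By the Azuma–Hoeffding inequality,

$$\Big|\sum_{t\in I}\big(Y_{t,i}-\mathbf E_{\pi_t}Y_i\big)\Big|\le\sqrt{\Lambda|I|/2}$$

except with probability $2e^{-\Lambda}$. There are at most $M$ stages by Proposition 3, whose proof is deterministic. A union bound over stages, coordinates and intervals costs $\delta/4$, and Assumption 1 costs another $\delta/4$. This proves parts 1 and 2.

The same deviation bound holds for $Z$, a convex combination of the coordinates. Let $z^*=\sup_\pi\mathbf E_\pi Z$. Then

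$$nz^*-R(n)-\sqrt{\Lambda n/2}\le\sum_{t\le n}Z_t\le nz^*+\sqrt{\Lambda n/2}.$$

Since $g(\lambda_s)=\sigma z^*-\lambda_s\cdot b$, this gives (3). The last claim follows from (1) and $\mathsf{OPT}\le1$. ∎

*Proof of Theorem 1.* Every deployed lottery has nonnegative certified slack, by step 1 or by the constraint in (2). On $\mathcal E$, its true slack is at least its certified slack. ∎

## Appendix C. Proofs from Section 4

*Proof of Proposition 2.* The minimization in (2) is feasible, because enough weight on the baseline meets its constraints. Its dual is

$$\max\{-\lambda\cdot\underline c:\ \lambda\ge0,\ \ \lambda\cdot\underline c_j\le v_s-\underline r_j\text{ for all }j\},$$

whose feasible set is $W_s$. Strong duality gives $\kappa=\max_{W_s}F$.

The baseline's certificate forces $|\lambda|\le1/\zeta_0$ on $W_s$. Since $v\le1$, $\underline r\ge0$ and $\underline c\ge-\mathbf 1$, we get $\kappa\le1+1/\zeta_0\le2/\zeta_0$.

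If the certificates are valid, then $c(p)\ge q(\underline c+\sum_j\theta_j\underline c_j)\ge0$. If also $\mathsf{OPT}\le v\le v_s$, then

$$\mathsf{OPT}-r(p)\le q\Big(v-\underline r+\sum_j\theta_j(v_s-\underline r_j)\Big)=q\kappa.\qquad∎$$

*Proof of Proposition 3.* Suppose $\kappa>4m\alpha$. There are three cases.

- If $F$ is constant, then $\kappa=\alpha<0$, and $\{F\ge0\}$ is empty.
- If $F$ is nonconstant and $\alpha\le0$, then $\{F\ge0\}\subseteq\{F\ge\alpha\}$. The latter halfspace is bounded by a hyperplane through $\lambda_s$, so it contains at most $2/3$ of the volume.
- If $F$ is nonconstant and $\alpha>0$, let $\lambda^+$ maximize $F$ on $W_s$. The homothety with center $\lambda^+$ and ratio $1-\alpha/\kappa$ maps $W_s\cap\{F\ge0\}$ into $W_s\cap\{F\ge\alpha\}$. It scales volume by $(1-\alpha/\kappa)^m\ge(1-\frac1{4m})^m\ge\frac34$. Hence $W_s\cap\{F\ge0\}$ has at most $\frac43\cdot\frac23=\frac89$ of the volume.

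Because $v$ never increases, $W_{s+1}\subseteq W_s\cap\{F\ge0\}$. Also $\operatorname{vol}(W_1)=\zeta_0^{-m}/m!$.

Suppose stage $s$ reaches step 2. The program in step 1 then has value below $v_s-1/K$. By duality, some $\lambda^\circ\ge0$ satisfies $\underline r_j+\lambda^\circ\cdot\underline c_j\le v_s-1/K$ for all $j$. Since $\underline c_j\le\mathbf 1$, the set $W_s$ contains $\lambda^\circ+\{x\ge0:|x|\le1/K\}$, which has volume $K^{-m}/m!$.

Therefore $(8/9)^{s-1}\ge(\zeta_0/K)^m$. As $1/\log(9/8)<9$, this gives $s\le M$. ∎

## Appendix D. Proofs from Section 5

### D.1 Proof of Theorem 2

We first bound the shortfalls within a stage. A hedge is deployed only if $\alpha\le\kappa\le4m\alpha$, which forces $\alpha\ge0$ and $\kappa\ge0$.

**Lemma 2.** *Suppose the copy makes $n$ plays in stage $s$, with shortfalls $\alpha_1,\dots,\alpha_n$. On $\mathcal E$,*

$$\sum_{t\le n}\alpha_t\le\frac{4\sqrt{\Gamma n}}\zeta+\frac4{\zeta_0}\Big(\frac\Gamma\zeta+\Gamma_0\Big).$$

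*Proof.* Assume $n\ge1$, and write $\lambda=\lambda_s$, $\sigma=1+|\lambda|$ and $g=g(\lambda)$. Let $v^{(t)}$ be the value of $v$ before play $t$. Let $\underline L_t=\underline r+\lambda\cdot\underline c$ for the certificate used at that play. Then $\alpha_t\le e_t$, where

$$e_t=(v^{(t)}-g)_++\big(g-L(\pi_t,\lambda)\big)+\big(L(\pi_t,\lambda)-\underline L_t\big).$$

We sum the three terms separately.

- The first term is at most $1$ for $t=1$, and (3) bounds it afterwards. Its sum is at most
$$\sigma\big(1+2\sqrt{Cn}+C_0(1+\log K)+2\sqrt{2\Lambda n}\big).$$
- The second term sums to at most $\sigma(\sqrt{Cn}+C_0)$, by Assumption 1.
- Over a run of length $\ell$, the third term sums to at most $\sigma(1+\sum_{i<\ell}\sqrt{2\Lambda/i})\le4\sigma\sqrt{\Lambda\ell}$. There are at most $N$ runs, so Cauchy–Schwarz gives a total of at most $4\sigma\sqrt{\Lambda Nn}$.

Since $1+2\sqrt{2\Lambda n}\le4\sqrt{\Lambda Nn}$, we obtain

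$$\sum_{t\le n}e_t\le\sigma x,\qquad x:=\sqrt{\Gamma n}+\Gamma_0.\tag{4}$$

If $|\lambda|\le3/\zeta$, then $\sigma\le4/\zeta\le4/\zeta_0$, and the lemma follows.

Suppose instead that $|\lambda|>3/\zeta$. Since $\alpha_t\ge0$, we have $\underline L_t\le v^{(t)}\le1$. By (1),

$$e_t\ge g-\underline L_t\ge\zeta|\lambda|-1\ge\zeta\sigma/2.$$

With (4), this gives $n\le2x/\zeta$. Hence

$$x\le\sqrt{2\Gamma x/\zeta}+\Gamma_0\le\Gamma/\zeta+x/2+\Gamma_0,$$

so $x\le2(\Gamma/\zeta+\Gamma_0)$. Combining this with (4) and $\sigma\le2/\zeta_0$ proves the lemma. ∎

*Proof of Theorem 2.* For an episode $k$ that deploys a hedge, let $X_k=\kappa_k\mathbf 1\{\text{the candidate is drawn}\}$. Its conditional mean is $\mu_k=q_k\kappa_k$. For other episodes, set $X_k=\mu_k=0$.

We have $0\le X_k\le B:=2/\zeta_0$. By convexity,

$$\mathbf E[e^{-X_k/B}\mid\text{past}]\le\exp\big(-(1-1/e)\mu_k/B\big).$$

Apply Markov's inequality to the resulting supermartingale. With probability at least $1-\delta/2$,

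$$\sum_k\mu_k\le2\sum_kX_k+2B\log(2/\delta).$$

Work on the intersection of this event with $\mathcal E$. By Proposition 2, an episode that deploys a hedge has regret at most $\mu_k$. An episode played under step 1 has regret at most $1/K$.

Each nonzero $X_k$ corresponds to one play of a copy, and is at most $4m$ times that play's shortfall. The numbers of plays $n_s$ sum to at most $K$ over at most $M$ stages, so $\sum_s\sqrt{n_s}\le\sqrt{MK}$. Lemma 2 gives

$$\mathsf{Reg}\le1+\frac{4\log(2/\delta)}{\zeta_0}+8m\Big[\frac{4\sqrt{M\Gamma K}}\zeta+\frac{4M}{\zeta_0}\Big(\frac\Gamma\zeta+\Gamma_0\Big)\Big].$$

Since $\Gamma\ge64\Lambda$, the first two terms together are at most $\Gamma/(\zeta\zeta_0)$. Safety holds on $\mathcal E$. ∎

### D.2 Proof of Theorem 3

**The instances.** Let $G=\lfloor(H-1)/2\rfloor\ge H/4$. Fix parameters $\Delta\in(0,1/4]$, $\gamma\in[0,\Delta/16]$ and $\beta\in(0,1/4]$.

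There is an initial state, a set of *live* states, and three absorbing states called *good*, *bad* and *out*. At step 1, one designated action leads to *out*, and the baseline takes it. Every other action *enters*, leading to a uniformly random live state.

At each step $h\in\{2,\dots,G+1\}$, a live state *fires* with probability $1/(G+2-h)$ and otherwise stays put. The *context* is the pair consisting of the firing step and the live state. It is uniform on a set $\mathcal X$, whatever actions are taken.

Each context carries $J$ hidden labels from an alphabet of size $Q\ge2$. An action is a vector of $J$ guesses. On firing, the process moves to *good* with probability $1/2+\Delta-\ell$, and to *bad* otherwise. Here the *loss* $\ell\in[0,\Delta]$ is $\Delta$ times the fraction of wrong guesses in the current action.

Signals are zero except in steps $G+2,\dots,2G+1$, where they are as follows.

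| State | Reward | Utility |
|---|---|---|
| good | $1$ | $1$ |
| bad | $1$ | $0$ |
| out | $0$ | $1/2+\Delta-\gamma+\beta$ |

The threshold on total utility is $G(1/2+\Delta-\gamma)$. The baseline has margin $G\beta$. Entering with correct guesses has margin $G\gamma$ and the optimal reward $G$.

*Tabular case.* Use $S-4$ live states, $J=1$ and $Q=A$.

*Linear case.* Use one live state, $J=d-6$ and the alphabet $\{\pm1\}$. Five coordinates of $\phi$ indicate staying out, entering, and the three absorbing states. At the live state, the remaining coordinates are $(1,a/\sqrt J)/\sqrt2$.

With label vector $\theta_h$, the success probability is $\frac12+\frac\Delta2+\frac{\Delta}{2J}\langle a,\theta_h\rangle$. This is affine in $a$, so the MDP is linear. For $|V|\le1$ we have $\|\int V\,d\mu_h\|_2^2\le5+2+2\Delta^2\le d$. The signals have coefficient norm at most $\sqrt2$.

In both cases, $D:=|\mathcal X|QJ^2$ satisfies $D\ge2$ and $D\ge H\mathsf D/32$.

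Draw all labels independently and uniformly. Extend the algorithm beyond episode $K$ by always entering. Let $\ell_{(t)}$ be the loss in its $t$th entered episode.

**Lemma 3.** *If $n\Delta^2\le D/48$, then $\mathbf E\,\ell_{(t)}\ge\Delta/4$ for all $t\le n$.*

*Proof.* Fix a context $x$, an index $j$, and all labels other than label $j$ of $x$. Let $\mathbf P_y$ be the law of the process through the $n$th entered episode when this label is $y$. Let $\mathbf P_\varnothing$ be the law when the label matches no guess.

Let $N_y$ count the entered episodes with context $x$ and $j$th guess $y$. Then $\sum_y\mathbf E_\varnothing N_y=n/|\mathcal X|$. The laws $\mathbf P_\varnothing$ and $\mathbf P_y$ differ only in those episodes, where the success probabilities lie in $[1/2,3/4]$ and differ by $\Delta/J$. The chain rule gives

$$\mathrm{KL}(\mathbf P_\varnothing\|\mathbf P_y)\le\tfrac{16}3(\Delta/J)^2\,\mathbf E_\varnothing N_y.$$

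Let $f(y)$ be the probability that the $j$th guess in entered episode $t$ is $y$, given the past and given that its context is $x$. This is a function of the past alone, and $\sum_yf(y)=1$. By Pinsker's and Jensen's inequalities,

$$\frac1Q\sum_y\mathbf E_yf(y)\le\frac1Q+\sqrt{\frac{8n\Delta^2}{3D}}\le\frac34.$$

Averaging over $x$, $j$ and the other labels proves the lemma. ∎

**Lemma 4.** *Let $1\le n\le K/2$ and $n\Delta^2\le D/48$. Suppose that for every choice of labels, with probability at least $31/32$, all episodes are safe and the regret is at most $Gz$. Then*

$$z\ge\min\{K/64,\ n\Delta/(8\beta)\}.$$

*Proof.* Assume $z\le K/64$. Let $\rho_k$ be the probability of entering in episode $k$, and let $\bar\ell_k$ be the expected loss given entry. Both are conditional on the labels and the past. The episode has regret $G(1-\rho_k)$, and it is safe exactly when

$$\rho_k(\bar\ell_k-\gamma)\le\beta(1-\rho_k).\tag{5}$$

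Call episode $k\le K$ *counted* if the following three conditions hold:

- episodes $1,\dots,k$ are safe;
- $\sum_{k'\le k}(1-\rho_{k'})\le z$;
- fewer than $n$ earlier episodes were entered.

Given the labels, this is determined before episode $k$ is played. Let $\Sigma$ be the sum of $\ell-\gamma$ over the counted episodes that are entered. By (5), $\mathbf E\Sigma\le\beta z$. Similarly, the expected number of counted episodes that are not entered is at most $z$.

Let $\mathcal B$ be the event that fewer than $n$ entered episodes are counted. If $\mathcal B$ occurs while the algorithm meets its guarantee, then all $K$ episodes are counted and more than $K/2$ of them are not entered. By Markov's inequality,

$$\mathbf P(\mathcal B)\le\frac1{32}+\frac{2z}K\le\frac1{16}.$$

Each term $\ell_{(t)}-\gamma$ is at most $\Delta$, so

$$\Sigma\ge\sum_{t\le n}(\ell_{(t)}-\gamma)-n\Delta\mathbf 1_{\mathcal B}.$$

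Taking expectations and applying Lemma 3 yields

$$\beta z\ge n\Delta\Big(\frac14-\frac1{16}-\frac1{16}\Big)=\frac{n\Delta}8.\qquad∎$$

*Proof of Theorem 3.* We apply Lemma 4 with two choices of parameters. Both give baseline margin at least $\xi_0$ and Slater margin $\xi$. Note that $\xi/G\le1/128$.

First take

$$\gamma=0,\qquad\beta=\xi/G,\qquad n=\lfloor K/2\rfloor,\qquad\Delta=\min\{1/4,\sqrt{D/(48n)}\}.$$

Then $n\Delta\ge\frac1{12}\min\{K,\sqrt{DK}\}$, so

$$Gz=\Omega\big(\min\{KH,\ H^{5/2}\sqrt{\mathsf DK}/\xi\}\big).$$

Next take

$$\gamma=\xi/G,\qquad\beta=\xi_0/G,\qquad\Delta=16\gamma,\qquad n=\min\{\lfloor K/2\rfloor,\lfloor D/(48\Delta^2)\rfloor\}.$$

Here $\Delta\le1/8$, so $n\ge1$. Since $\Delta\ge\beta$, we have $n\Delta/\beta\ge\min\{K/3,\ D/(96\Delta\beta)\}$, so

$$Gz=\Omega\big(\min\{KH,\ H^4\mathsf D/(\xi\xi_0)\}\big).$$

The larger of these two bounds is within a constant factor of the stated one. ∎
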